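\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Trace zero matrices are commutators: a short proof]{A short proof that trace zero matrices over principal ideal rings are commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of Stasinski's theorem that every square matrix of trace zero over a principal ideal ring has the form $XY-YX$. A descent using only B\'ezout's identity puts the matrix in a convenient basis, and in this basis both $X$ and $Y$ are written down directly. The descent also gives a short proof of the essential part of the Laffey--Reams normal form. A few further lines recover the fact that, over a PID and in size at least three, $X$ and $Y$ can be chosen with trace zero.
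\end{abstract}

\maketitle

\section{Introduction}

Over a commutative ring $R$ every commutator $[X,Y]=XY-YX$ of square matrices has trace zero, and it is an old question for which $R$ there is no other obstruction. Fields were dealt with by Shoda \cite{Shoda} in characteristic zero and by Albert and Muckenhoupt \cite{AM} in general. Lissner \cite{Lissner} treated $2\times2$ matrices over a principal ideal domain (PID), and Laffey and Reams \cite{LR} treated matrices of every size over $\Z$. Stasinski \cite[Theorem~6.3 and Corollary~6.4]{St16} then proved that every trace zero matrix over a PID, and hence over a principal ideal ring, is a commutator.

The simplest earlier proof known to us is Stasinski's second one \cite[Theorem~5.2]{St18}. It shortens the last stage of the original argument, but still depends on two substantial results from \cite{St16}. One is the Laffey--Reams normal form \cite[Theorem~5.6]{St16}, whose proof involves the surjectivity of $\SL_n(R)\to\SL_n(R/I)$, special care at primes with residue field $\mathbb{F}_2$, a long sequence of conjugations of $3\times3$ matrices, and a reduction from size $n$ to size $3$. The other is the Laffey--Reams criterion \cite[Proposition~3.3]{St16} for the solvability of $[X,Y]=A$ in $Y$, which uses the theory of regular matrices, a dimension count over the field of fractions, and the removal of denominators one prime at a time. To apply the criterion one must also compute the traces $\Tr(X^rA)$ and show that $X$ is regular modulo every prime. Scalar matrices and $2\times2$ matrices are handled by separate constructions.

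In this note we give a proof which needs none of these steps. Over a PID it assumes only B\'ezout's identity, unique factorisation and the freeness of submodules of $R^n$.

Section~\ref{sec:sim} shows that a matrix of size at least three is similar to one which has first row $(a,0,\dots,0,d)$ and is scalar modulo $d$. Up to the order of the basis this is the main part of the normal form of \cite{LR,St16}, and the idea of minimising the number of prime factors of an off-diagonal entry is taken from those papers. What is new is that, in order to remove a prime $p$ from this entry, we first allow it to acquire extra factors of $p$ (Lemma~\ref{lem:move}). We can then move freely modulo $p$, and three moves remove $p$ altogether, whatever the size of the matrix or of the residue field.

Section~\ref{sec:formula} contains a commutator formula valid over any commutative ring. Our $X$ has the shape of the matrices $X(\mathbf{x},a)$ introduced in \cite[Section~3]{St18}, with the basis reordered. The new point is that $Y$ can be obtained from a telescoping sum, which makes the criterion unnecessary. This sum extends the familiar recursion by which a triangular matrix of trace zero is written as a commutator with a shift matrix (see \cite{KP} and \cite[Section~2]{Suwama}). The same formula covers scalar matrices and $2\times2$ matrices.

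In Section~\ref{sec:main} we combine the two steps to obtain the main result, Theorem~\ref{thm:main}, and pass to principal ideal rings by Hungerford's structure theorem, as in \cite{St16}. We also recover the refinement from \cite{St18} in which $X$ and $Y$ have trace zero. Section~\ref{sec:further} comments on other rings.

\subsection*{Notation and terminology}

Rings are commutative with identity, and fields count as PIDs. Elements of $R^n$ are columns, $e_1,\dots,e_n$ is the standard basis and $1_n$ is the identity matrix. A row $f$ is identified with the linear form $v\mapsto fv$ on $R^n$. Congruences between matrices are entrywise, and congruence modulo $0$ is equality. Two matrices in $\M_n(R)$ are \emph{similar} if they are conjugate under $\GL_n(R)$. Similarity preserves the trace and the property of being a commutator.

\section{Matrix similarity over a PID}\label{sec:sim}

In this section $R$ is a PID. When a prime element $p$ has been fixed and $w,w'$ are two rows or two columns, we write $w'\sim w$ if $w'\equiv\lambda w\pmod p$ for some $\lambda\in R$ not divisible by $p$. This is an equivalence relation.

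\begin{lem}\label{lem:move}
Let $B\in\M_n(R)$ and let $p\in R$ be prime. Let $f$ be a row and $v,w$ columns such that
\[
fv=0,\qquad f\not\equiv0\pmod p,\qquad fw\equiv0\pmod p.
\]
Then there is a column $w'\sim w$ such that $fw'=0$ and $fBw'$ divides $p\cdot fBv$.
\end{lem}

\begin{proof}
We modify $w$ within its equivalence class. Choose a column $e$ with $p\nmid fe$. Replacing $w$ by $(fe)w-(fw)e$, we may assume that $w\in\ker f$.

The image of $\ker f$ under $fB$ is an ideal, so it is generated by $\gamma=fBu$ for some $u\in\ker f$. Thus $\gamma\mid fBv$, and $fBw=x\gamma$ for some $x\in R$. If $p\nmid x$, multiply $w$ by an inverse of $x$ modulo $p$. We may therefore assume that $x\equiv0$ or $1\pmod p$. Adding $kpu$ to $w$, where $k\in R$, replaces $x$ by $x+kp$, so we can arrange that $x=p$ or $x=1$. The resulting column is the required $w'$.
\end{proof}

Applying the lemma to $B^T$ gives the same statement with the roles of rows and columns interchanged.

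\begin{prop}\label{prop:unit}
Let $n\geq3$, and suppose that $B\in\M_n(R)$ is non-scalar modulo every maximal ideal of $R$. Then there are a row $f$ and a column $v$ such that $fv=0$ and $fBv=1$.
\end{prop}

\begin{proof}
Call an element of $R$ a \emph{value} if it has the form $fBv$ with $fv=0$. Write $B=(b_{ij})$. For $i\neq j$ the elements
\[
e_i^TBe_j=b_{ij}\quad\text{and}\quad(e_i+e_j)^TB(e_i-e_j)=b_{ii}-b_{jj}-b_{ij}+b_{ji}
\]
are values, so by hypothesis no maximal ideal contains all the values. Choose a non-zero value $\delta=fBv$, where $fv=0$, with as few prime factors as possible, counted with multiplicity. It is enough to show that $\delta$ is a unit, for then we can replace $f$ by $\delta^{-1}f$.

Suppose that a prime $p$ divides $\delta$, and read all congruences modulo $p$. We have $v\not\equiv0$, since otherwise $\delta/p$ would be a value. Choose a row $g$ and a column $w$ with $gw=0$ and $gBw\not\equiv0$; in particular $w\not\equiv0$. Since $n\geq3$ and $R/(p)$ is a field, there is a row $h\not\equiv0$ with $hv\equiv hw\equiv0$. We now follow the path
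\[
(f,v)\longrightarrow(h,v)\longrightarrow(h,w)\longrightarrow(g,w),
\]
using Lemma~\ref{lem:move} for the second step and its transpose for the other two. This gives, in turn, $h'$, $w'$ and $g'$ such that
\begin{align*}
h'&\sim h, & h'v&=0, & h'Bv&\mid p\delta,\\
w'&\sim w, & h'w'&=0, & h'Bw'&\mid p^2\delta,\\
g'&\sim g, & g'w'&=0, & g'Bw'&\mid p^3\delta.
\end{align*}
The value $g'Bw'$ is not divisible by $p$, because $gBw$ is not. It therefore divides $\delta/p$, contrary to the choice of $\delta$.
\end{proof}

\begin{cor}\label{cor:form}
Let $n\geq3$. Every $A\in\M_n(R)$ is similar to a matrix which, for some $a,d\in R$, has first row $(a,0,\dots,0,d)$ and is congruent to $a1_n$ modulo $d$.
\end{cor}

\begin{proof}
If $A=(a_{ij})$ is scalar, take $d=0$. Otherwise write $A=a_{11}1_n+dB$, where $d$ is a greatest common divisor of the entries of $A-a_{11}1_n$. The entries of $B$ generate the unit ideal and its $(1,1)$ entry is zero, so $B$ is non-scalar modulo every maximal ideal. Take $f$ and $v$ as in Proposition~\ref{prop:unit}. Since $f(Bv)=(fB)v=1$ and $v\in\ker f$, we have
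\[
R^n=R\,Bv\oplus\ker f,\qquad\ker f=K\oplus Rv,\qquad\text{where }K=\ker f\cap\ker(fB).
\]
The module $K$ is free. Form a basis of $R^n$ by listing $Bv$, then a basis of $K$, then $v$. The first coordinate function of this basis is $f$, so the first row of $B$ in this basis is found by applying $fB$ to the basis vectors, and has the form $(*,0,\dots,0,1)$. Hence $A=a_{11}1_n+dB$ takes the required form.
\end{proof}

Interchanging the second and last basis vectors moves $d$ to position $(1,2)$ and gives the first assertion of \cite[Theorem~5.6]{St16}. We shall not need the further zero entries provided by that theorem.

\section{A commutator formula}\label{sec:formula}

In this section $R$ is any ring, $m\geq1$ and $y\in R$. Define $P\in\M_m(R)$ by
\[
Pe_j=e_{j+1}\quad(1\leq j<m),\qquad Pe_m=-ye_1.
\]
Then $e_1^TP=-ye_m^T$. For $0\leq k\leq m$ the columns of $P^k$ are $e_{k+1},\dots,e_m$, followed by $-ye_1,\dots,-ye_k$, so
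\begin{equation}\label{eq:image}
P^kR^m=\{\text{columns whose first $k$ entries are divisible by $y$}\}.
\end{equation}

\begin{lem}\label{lem:telescope}
If $C\in\M_m(R)$ is lower triangular modulo $y$, then
\[
C=[P,Z]+ve_1^T
\]
for some $Z\in\M_m(R)$ and $v\in R^m$.
\end{lem}

\begin{proof}
By \eqref{eq:image} we can write $Ce_j=P^{j-1}c_j$ with $c_j\in R^m$. Put $z_j=c_j+\dots+c_m$ and $z_{m+1}=0$, and define $v$ and $Z$ by
\[
v=z_1,\qquad Ze_1=0,\qquad Ze_j=P^{j-2}z_j\quad(2\leq j\leq m).
\]
Then for all $1\leq j\leq m$,
\[
(PZ+ve_1^T)e_j=P^{j-1}z_j\qquad\text{and}\qquad ZPe_j=P^{j-1}z_{j+1},
\]
both sides of the second equation being zero when $j=m$. The difference of the right-hand sides is $P^{j-1}c_j=Ce_j$.
\end{proof}

\begin{prop}\label{prop:formula}
Let $C\in\M_m(R)$ be lower triangular modulo $y$, put $x=\Tr(C)$, and suppose that $(x,y)=(1)$. Then for all $s\in R$ and $b\in R^m$ the matrix
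\[
A=\begin{pmatrix}-sx & sy\,e_m^T\\ b & sC\end{pmatrix}\in\M_{m+1}(R)
\]
is a commutator.
\end{prop}

\begin{proof}
Write $C=[P,Z]+ve_1^T$ as in Lemma~\ref{lem:telescope}. Taking traces shows that the first entry of $v$ is $x$. For $t\in R$ and $u\in R^m$ let
\begin{equation}\label{eq:XY}
X=\begin{pmatrix}0&0\\ v&P\end{pmatrix},\qquad
Y=\begin{pmatrix}t&se_1^T\\ u&sZ\end{pmatrix}.
\end{equation}
Block multiplication gives
\[
[X,Y]=\begin{pmatrix}-se_1^Tv & -se_1^TP\\ tv+Pu-sZv & s([P,Z]+ve_1^T)\end{pmatrix}
=\begin{pmatrix}-sx & sy\,e_m^T\\ tv+Pu-sZv & sC\end{pmatrix}.
\]
Since $x$ is invertible modulo $y$, we can choose $t$ so that the first entry of $b+sZv-tv$ is divisible by $y$. By \eqref{eq:image} this column equals $Pu$ for some $u$, and then $[X,Y]=A$.
\end{proof}

\section{Proof of the main result}\label{sec:main}

\begin{thm}[Stasinski]\label{thm:main}
If $R$ is a PID and $n\geq1$, then every $A\in\M_n(R)$ with $\Tr(A)=0$ equals $[X,Y]$ for some $X,Y\in\M_n(R)$.
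\end{thm}

\begin{proof}
We may assume that $A\neq0$, so that $m=n-1\geq1$. If $n\geq3$, we may also assume that $A$ has the form given by Corollary~\ref{cor:form}. In all cases we then have
\[
A=\begin{pmatrix}a & de_m^T\\ b & A'\end{pmatrix},\qquad b\in R^m,\quad A'\in\M_m(R).
\]
Write $a=-sx$ and $d=sy$ with $(x,y)=(1)$; if $a=d=0$, take $s=0$ and $x=y=1$. By Proposition~\ref{prop:formula} it suffices to show that $A'=sC$, where $C$ has trace $x$ and is lower triangular modulo $y$.

For $n=2$ take the $1\times1$ matrix $C=(x)$. For $n\geq3$ we have $A\equiv-sx1_n\pmod{sy}$. Hence $s\neq0$, and $A'=sC$ with $C\equiv-x1_m\pmod y$. Finally, $s\Tr(C)=-a=sx$ gives $\Tr(C)=x$.
\end{proof}

Hungerford \cite{Hungerford} proved that every principal ideal ring is isomorphic to a finite direct product of quotients of PIDs. As in \cite{St16}, this removes the assumption that $R$ is a domain.

\begin{cor}\label{cor:PIR}
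If $R$ is a principal ideal ring, then every matrix of trace zero in $\M_n(R)$ is a commutator.
\end{cor}

\begin{proof}
The assertion can be checked in each factor of a finite product, so we may assume that $R=S/I$ with $S$ a PID. Lift the matrix to $\M_n(S)$. The trace of the lift lies in $I$, and subtracting it from the $(1,1)$ entry gives a lift of trace zero. Apply Theorem~\ref{thm:main} to this lift and reduce modulo $I$.
\end{proof}

The same matrices also yield the following refinement, which was proved in \cite[Theorem~5.3]{St18} by localisation and a local-global principle. The use of the identity $\Tr(Y[X,Y])=0$ is borrowed from that proof. Recall that an $n\times n$ matrix over a field is \emph{regular} if its minimal polynomial has degree $n$.

\begin{prop}\label{prop:sl}
If $n\geq3$, then in Theorem~\ref{thm:main} we can take $\Tr(X)=\Tr(Y)=0$, with $X$ regular modulo every maximal ideal of $R$.
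\end{prop}

\begin{proof}
If $A=0$, take a nilpotent Jordan block of size $n$ for $X$, and $Y=0$. Otherwise keep the notation of the proof of Theorem~\ref{thm:main}. The element $s$ divides every entry of $A$ and can be absorbed into $Y$, so we may assume that $s=1$. Let $X$ and $Y$ be as in \eqref{eq:XY}. Then $\Tr(X)=\Tr(P)=0$, since $m\geq2$. Moreover,
\[
0=\Tr(Y[X,Y])=\Tr(YA)\equiv-x\Tr(Y)\pmod y,
\]
so $\Tr(Y)=ky$ for some $k\in R$. The matrix $W=y1_n+X^m$ commutes with $X$, and since $P^m=-y1_m$ it has trace $ny-my=y$. We may thus replace $Y$ by $Y-kW$, which has trace zero.

Now reduce modulo a maximal ideal. If $y$ becomes zero, then $X$ becomes strictly lower triangular with non-zero subdiagonal entries $x,1,\dots,1$, so its minimal polynomial is $T^n$. Otherwise its minimal polynomial is divisible by $T$, as $X$ is singular, and by the minimal polynomial $T^m+y$ of $P$. These are coprime, so again the degree is $n$.
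\end{proof}

\section{Further directions}\label{sec:further}

It was asked in \cite[Section~7]{St16} whether Theorem~\ref{thm:main} holds over Dedekind domains; see Suwama \cite{Suwama} for partial results, and for counterexamples over other rings. Our argument does not settle this question. Proposition~\ref{prop:formula} holds over every ring, but Corollary~\ref{cor:form} does not: it implies that the smallest ideal modulo which $A$ is scalar is principal, whereas over a Dedekind domain every ideal occurs in this way. It would be interesting to find a version of Proposition~\ref{prop:formula} in which the element $y$ is replaced by an invertible ideal.

\begin{thebibliography}{9}

\bibitem{AM}
A.~A. Albert and B.~Muckenhoupt, \emph{On matrices of trace zero}, Michigan Math. J. \textbf{4} (1957), 1--3.

\bibitem{Hungerford}
T.~W. Hungerford, \emph{On the structure of principal ideal rings}, Pacific J. Math. \textbf{25} (1968), 543--547.

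\bibitem{KP}
M.~Kaufman and L.~Pasley, \emph{On commutators of matrices over unital rings}, Involve \textbf{7} (2014), no.~6, 769--772.

\bibitem{LR}
T.~J. Laffey and R.~Reams, \emph{Integral similarity and commutators of integral matrices}, Linear Algebra Appl. \textbf{197/198} (1994), 671--689.

\bibitem{Lissner}
D.~Lissner, \emph{Matrices over polynomial rings}, Trans. Amer. Math. Soc. \textbf{98} (1961), 285--305.

\bibitem{Shoda}
K.~Shoda, \emph{Einige S\"atze \"uber Matrizen}, Japan. J. Math. \textbf{13} (1937), 361--365.

\bibitem{St16}
A.~Stasinski, \emph{Similarity and commutators of matrices over principal ideal rings}, Trans. Amer. Math. Soc. \textbf{368} (2016), no.~4, 2333--2354; arXiv:1211.6872.

\bibitem{St18}
A.~Stasinski, \emph{Commutators of trace zero matrices over principal ideal rings}, Israel J. Math. \textbf{228} (2018), no.~1, 211--227; arXiv:1607.07205 (whose numbering we follow).

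\bibitem{Suwama}
M.~Suwama, \emph{On trace zero matrices and commutators}, arXiv:2111.04884.

\end{thebibliography}

\end{document}
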